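\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\pOm}{\partial\Omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title[Recovery of measure sources from partial data]{Recovery of Measure Sources from Partial Data in the Inverse Monge--Amp\`ere Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite Borel measure $\mu$ in the equation
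\[
\det D^2u=\mu\quad\text{in }\Om,
\]
on a bounded strictly convex domain $\Om\subset\R^n$, $n\ge2$, is determined by Dirichlet and Neumann data on an arbitrary nonempty open subset of $\pOm$. This removes absolute continuity, boundary smoothness, and access to the whole boundary from a recent uniqueness result of Uhlmann and Zimmermann. Two features of the data are necessary even for $L^1$ sources. Uniqueness fails if the boundary values are uniformly bounded, and it fails if the Dirichlet and Neumann sets have disjoint closures. We then show that bounded data do suffice for three classes of sources: positive H\"older sources in every dimension, planar measurable sources bounded above and away from zero, and bounded sources in dimensions $n\ge3$. The main theorem extends to gradient-weighted equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the inverse source problem for
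\begin{equation}\label{eq:MA}
\begin{cases}
\det D^2u=\mu&\text{in }\Om,\\
u=\varphi&\text{on }\pOm,
\end{cases}
\end{equation}
in which the measure $\mu$ is to be found from the boundary slopes of $u$ as $\varphi$ varies. Uhlmann and Zimmermann \cite{UZ2} proved uniqueness for $\mu=f\,dx$, $f\in L^1(\Om)$, on uniformly convex $C^{1,1}$ domains. Their measurements use the entire boundary and boundary values of unbounded amplitude. We show that singular measures can be recovered as well, and from an arbitrarily small piece of the boundary. We also show that unbounded amplitudes cannot be avoided for $L^1$ sources, although they can for more regular ones.

\subsection{Alexandrov solutions and boundary measurements}

Throughout, $n\ge2$ and $\Om\subset\R^n$ is bounded, open and \emph{strictly convex}: each supporting hyperplane meets $\bOm$ in one point. No smoothness is assumed unless stated. We write $|E|$ for Lebesgue measure and $\mu_u(E)=|\partial u(E)|$ for the Monge--Amp\`ere measure of a convex function $u$.

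Let $\mathcal M(\Om)$ be the set of finite nonnegative Borel measures on $\Om$. For $\mu\in\mathcal M(\Om)$ and $\varphi\in C(\pOm)$ there is a unique convex $u=u_{\mu,\varphi}\in C(\bOm)$ with $\mu_u=\mu$ and $u|_{\pOm}=\varphi$ \cite[Theorem~2.14]{Fig}. The Neumann datum at $x\in\pOm$ is the boundary subdifferential
\[
\cN_\mu\varphi(x):=\bar\partial u(x):=\{p\in\R^n:u(\xi)\ge u(x)+p\cdot(\xi-x)\text{ for all }\xi\in\bOm\}.
\]
We write $f$ in place of $\mu$ when $\mu=f\,dx$.

If $\pOm$ and $\varphi$ are $C^1$, this is the usual measurement. By Lemma~\ref{lem:normal}, knowing $\cN_\mu\varphi(x)$ is then equivalent to knowing the interior normal derivative
\[
\partial_\nu^-u(x):=\lim_{r\downarrow0}\frac{u(x)-u(x-r\nu(x))}{r}\in(-\infty,\infty],
\]
and this number equals the extremal boundary slope $q_u(x)$ of \cite{UZ2}.

For a relatively open set $\Gamma\subset\pOm$, the space $C_c^\infty(\Gamma)$ consists of the restrictions to $\pOm$ of smooth functions on $\R^n$ that vanish on $\pOm$ outside a compact subset of $\Gamma$.

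\subsection{Main results}

In our first theorem, the boundary value is varied and the slope is measured on the same open set.

\begin{theorem}[Partial-data uniqueness for measures]\label{thm:main}
Let $\Gamma\subset\pOm$ be nonempty and relatively open, let $\varphi_0\in C(\pOm)$, and let $\mu_1,\mu_2\in\mathcal M(\Om)$. Suppose that for every $\psi\in C_c^\infty(\Gamma)$ there is a sequence $t_k\to\infty$ such that
\begin{equation}\label{eq:data}
\cN_{\mu_1}(\varphi_0+t_k\psi)=\cN_{\mu_2}(\varphi_0+t_k\psi)\quad\text{on }\Gamma\quad\text{for all }k.
\end{equation}
Then $\mu_1=\mu_2$.
\end{theorem}

One would like to use small boundary values only, or to prescribe and measure on unrelated sets. Both statements are false, even for absolutely continuous sources.

\begin{theorem}[Nonuniqueness]\label{thm:non}
\leavevmode
\begin{enumerate}[(a)]
\item For every $R>0$ there are distinct, nonnegative, compactly supported $f_1,f_2\in L^1(\Om)$ such that $\cN_{f_1}\varphi=\cN_{f_2}\varphi$ on all of $\pOm$ for every $\varphi\in C(\pOm)$ with $\|\varphi\|_\infty\le R$.
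\item Let $\Gamma_D,\Gamma_N\subset\pOm$ be disjoint nonempty open sets whose union is not dense. Then there are distinct, nonnegative, compactly supported $f_1,f_2\in L^1(\Om)$ such that $\cN_{f_1}\varphi=\cN_{f_2}\varphi$ on $\Gamma_N$ for every $\varphi\in C_c(\Gamma_D)$.
\end{enumerate}
\end{theorem}

Since $\pOm$ is connected, part (b) applies whenever the two sets have disjoint closures. If they overlap, Theorem~\ref{thm:main} gives uniqueness.

For better sources, bounded data are enough. We let $P_\omega$ denote the orthogonal projection onto $\omega^\perp$.

\begin{theorem}[Uniqueness from bounded data]\label{thm:bounded}
Each of the following hypotheses implies $f_1=f_2$ almost everywhere.
\begin{enumerate}[(a)]
\item The domain is uniformly convex and $C^3$, the sources $f_j\in C^{0,\alpha}(\bOm)$, $0<\alpha<1$, are positive on $\bOm$, and $\varphi_0\in C^3(\pOm)$. For some nonempty open $\Gamma\subset\pOm$ and every $\psi\in C_c^\infty(\Gamma)$, condition \eqref{eq:data} holds along a sequence of nonzero numbers $t_k\to0$.
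\item The dimension is $n=2$, and the $f_j$ are measurable with $M^{-1}\le f_j\le M$ for some $M\ge1$. For some $\varphi_0\in C(\pOm)$ and $\eps>0$, we have $\cN_{f_1}\varphi=\cN_{f_2}\varphi$ on $\pOm$ whenever $\varphi$ is the restriction of a $C^1$ function and $\|\varphi-\varphi_0\|_\infty<\eps$.
\item The dimension is $n\ge3$, and the $f_j$ are measurable with $0\le f_j\le M$ for some $M>0$. For one fixed $t\ge12(\diam\Om)^{3/4}M^{1/n}$, we have $\cN_{f_1}\varphi=\cN_{f_2}\varphi$ on $\pOm$ for all
\[
\varphi(x)=t\,|P_\omega(x-a)|^{5/4},\qquad a\in\Om,\quad\omega\in\mathbb S^{n-1}.
\]
\end{enumerate}
\end{theorem}

Finally, let $\vartheta$ be a known locally integrable Borel function on $\R^n$ with $\vartheta\ge c_\vartheta>0$ almost everywhere. We call a convex $u\in C(\bOm)$ a \emph{$\vartheta$-solution} with source $\mu$ if $\int_{\partial u(E)}\vartheta\,dp=\mu(E)$ for all Borel sets $E\subset\Om$. This is the weak form of $\vartheta(\nabla u)\det D^2u=\mu$. Such solutions exist for all continuous boundary values \cite[Theorem~9.2]{UZ2}.

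\begin{theorem}[Gradient weights]\label{thm:weights}
Let $\mu_1,\mu_2\in\mathcal M(\Om)$. Each of the following hypotheses implies $\mu_1=\mu_2$.
\begin{enumerate}[(a)]
\item For some nonempty open $\Gamma\subset\pOm$, every $\psi\in C_c^\infty(\Gamma)$ and every $t>0$, there are $\vartheta$-solutions $u_j$ with sources $\mu_j$ and boundary value $t\psi$ such that $\bar\partial u_1=\bar\partial u_2$ on $\Gamma$.
\item For every $\omega\in\mathbb S^{n-1}$ and an unbounded set of $t>0$, there are $\vartheta$-solutions $u_j$ with sources $\mu_j$ and boundary value $\frac t2|P_\omega x|^2$ such that $\bar\partial u_1=\bar\partial u_2$ on $\pOm$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}

The closest work is \cite{UZ2}. Its two main theorems are Theorem~\ref{thm:weights}(b), without and with a weight, for $L^1$ sources on uniformly convex $C^{1,1}$ domains. Its last section lists three limitations: the argument excludes singular measures, it does not apply to local data, and the equality $q_u=\partial_\nu^-u$ is not asserted for unbounded sources. Theorem~\ref{thm:main} and Lemma~\ref{lem:normal} remove the first and the third, and Theorem~\ref{thm:non}(a) shows that the second cannot be removed. We take from \cite{UZ2} the observation that Cauchy data determine the set $\partial u(\Om)$ up to a null set.

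Large boundary values were introduced into this problem by C\^arstea and Ghosh \cite{CG}, who recover smooth positive sources in every dimension. Lin \cite{Lin} treats $k$-Hessian equations by a related method. For data near a fixed background, Liimatainen and Lin \cite{LL} recover smooth positive planar sources with known boundary jets. Uhlmann and Zimmermann \cite{UZ1} obtain local uniqueness for positive H\"older sources in the plane, and for $n\ge3$ under analyticity hypotheses. All these results measure on the whole boundary. The preprint \cite{OAI} announces a solution of the smooth anisotropic Calder\'on problem from one boundary patch in dimensions $n\ge3$. Together with the linearization in \cite{UZ1}, it can be expected to give the $C^\infty$ case of Theorem~\ref{thm:bounded}(a) in those dimensions. We do not use it, and it does not cover H\"older coefficients.

Several ingredients below come from elsewhere. The last step of Section~\ref{sec:density} adapts the classical uniqueness argument for the divergent beam transform \cite{HSSW}. The planar proof uses the partial Legendre transform and the theorem of Astala, Lassas and P\"aiv\"arinta \cite{ALP}. It removes the diffeomorphism gauge as in \cite{UZ1}, using that the coordinate functions solve the linearized equation. The barrier for Theorem~\ref{thm:bounded}(c) is modeled on Pogorelov's singular solution. Theorem~\ref{thm:non} is a nonlinear analogue of cloaking \cite{GLU}. That Dirac masses can force a solution to be affine on faces of a polytope also underlies Mooney's examples \cite{Moo}.

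\subsection{Strategy of the proofs}

The Legendre transform turns the Cauchy data on $\Gamma$ into the restriction to $\Gamma$ of a boundary measure $\sigma$. An exact identity gives
\[
\int_{\pOm}\varphi\,d\sigma=\int_\Om U_\varphi\,d\mu+O(1)
\]
uniformly in $\varphi$, where $U_\varphi$ is the convex envelope of the boundary value. Large amplitudes therefore determine $\int U_\psi\,d\mu$ for all $\psi$ supported in $\Gamma$. To show that these numbers determine $\mu$, we use cones whose vertices lie just outside $\Gamma$. Their variations show that $\mu_1-\mu_2$ has the same divergent beam data as a measure carried by $\pOm$. This forces it to vanish.

For nonuniqueness, we place masses at the vertices of infinitely many nested simplices. Each layer forces the solution to be almost affine on the faces of its simplex. Inside the limiting simplex, the solution then depends on $\varphi$ only through an affine function, and the source can be changed there without being noticed.

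\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:flux} proves the integral identity, and Section~\ref{sec:density} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:non}, \ref{sec:bounded} and \ref{sec:weights} prove Theorems~\ref{thm:non}, \ref{thm:bounded} and \ref{thm:weights}. Section~\ref{sec:scope} states what remains open.

\section{Convex-analytic preliminaries}\label{sec:prelim}

\subsection{Alexandrov solutions and convex envelopes}

We use the following facts from \cite[Theorem~2.10, Propositions~2.6 and~2.16, Lemma~A.30]{Fig}.
\begin{enumerate}[(P1)]
\item \emph{Comparison.} Let $u,v$ be convex on an open convex set containing the bounded open set $O$, and continuous on $\overline O$. If $\mu_u\le\mu_v$ in $O$ and $u\ge v$ on $\partial O$, then $u\ge v$ in $O$.
\item \emph{Weak continuity.} If convex functions $u_k$ converge locally uniformly to $u$, then $\mu_{u_k}\to\mu_u$ weakly-$*$.
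\item \emph{Stability.} If $\mu_k\to\mu$ weakly-$*$ with bounded masses, then $u_{\mu_k,\varphi}\to u_{\mu,\varphi}$ locally uniformly.
\item The vectors that are subgradients of a convex function at two distinct points form a null set.
\end{enumerate}
In particular, $\|u_{\mu,\varphi}-u_{\mu,\varphi'}\|_\infty\le\|\varphi-\varphi'\|_\infty$.

The solution with zero source is the convex envelope \cite[Theorem~1.5.2]{Gut}:
\begin{equation}\label{eq:envelope}
U_\varphi(x):=u_{0,\varphi}(x)=\sup\{L(x):L\text{ affine},\ L\le\varphi\text{ on }\pOm\}=\min_\pi\int\varphi\,d\pi .
\end{equation}
The minimum is over probability measures $\pi$ on $\pOm$ with barycenter $x$. Clearly $U_{t\varphi}=tU_\varphi$ for $t>0$.

Superadditivity of Monge--Amp\`ere measures and (P1) give $U_\varphi+u_{\mu,0}\le u_{\mu,\varphi}\le U_\varphi$. By Alexandrov's maximum principle \cite[Theorem~2.8 and Lemma~2.9]{Fig},
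\begin{equation}\label{eq:sandwich}
0\le U_\varphi-u_{\mu,\varphi}\le\kappa\Big(\frac{\dist(\cdot,\pOm)}{\diam\Om}\Big)^{1/n}\le\kappa,\qquad\kappa:=C_n\diam(\Om)\,\mu(\Om)^{1/n}.
\end{equation}
The bound does not depend on $\varphi$. It also shows that the convergence in (P3) is uniform on $\bOm$.

Since $n\ge2$, we have one more elementary fact.
\begin{enumerate}[(P5)]
\item If $\ell$ is affine, each point of $\Om$ lies on a chord of $\Om$ along which $\ell$ is constant.
\end{enumerate}

\subsection{Boundary subdifferential and interior normal derivative}

\begin{lemma}\label{lem:normal}
Let $u\in C(\bOm)$ be convex. Suppose that $\pOm$ and $\varphi=u|_{\pOm}$ are $C^1$ near $x\in\pOm$, and let $\nabla_\tau$ denote the tangential gradient. Then
\[
\bar\partial u(x)=\{\nabla_\tau\varphi(x)+a\nu(x):a\in\R,\ a\ge\partial_\nu^-u(x)\}.
\]
\end{lemma}

\begin{proof}
If $p\in\bar\partial u(x)$, then $x$ maximizes $p\cdot y-\varphi(y)$ on $\pOm$, so the tangential part of $p$ is $\nabla_\tau\varphi(x)$. Testing at $x-r\nu(x)$ gives $p\cdot\nu(x)\ge\partial_\nu^-u(x)$.

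The set $\bar\partial u(x)$ is stable under adding positive multiples of $\nu(x)$. So it remains to show that it contains $\nabla_\tau\varphi(x)+\partial_\nu^-u(x)\nu(x)$ when $\partial_\nu^-u(x)<\infty$. Take $x=0$ and $\nu(x)=-e_n$, and subtract the affine function with this slope and value $u(0)$ at $0$. Then $u(re_n)=o(r)$, and $u(y)=o(|y|)$ for $y\in\pOm$. We must show $u\ge0$.

Let $\xi=(\xi',\xi_n)\in\Om$, and let $y_r=(-r\xi',o(r))$ be the nearby boundary point above $-r\xi'$. The midpoint of $r\xi$ and $y_r$ is $(r\xi_n/2+o(r))e_n$. By convexity,
\[
o(r)=u\Big(\frac{r\xi+y_r}2\Big)\le\frac r2u(\xi)+o(r).
\]
Hence $u(\xi)\ge0$.
\end{proof}

\section{Integral identity for the boundary flux}\label{sec:flux}

\subsection{The flux measure}

Let $u=u_{\mu,\varphi}$, and consider the convex Lipschitz functions
\[
u^*(p)=\max_{x\in\bOm}\,(p\cdot x-u(x)),\qquad\varphi^*(p)=\max_{y\in\pOm}\,(p\cdot y-\varphi(y)).
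\]
By \eqref{eq:envelope}, $\varphi^*=U_\varphi^*$. Hence \eqref{eq:sandwich} gives
\begin{equation}\label{eq:gap}
0\le g:=u^*-\varphi^*\le\kappa .
\end{equation}
Outside a Borel null set $Z$, both $u^*$ and $\varphi^*$ are differentiable. There the two maximizers are unique and equal to $X(p):=\nabla u^*(p)$ and $Y(p):=\nabla\varphi^*(p)$, respectively. Put $D=\{g>0\}\setminus Z$, and define the \emph{flux measure}
\[
\sigma=\sigma_{\mu,\varphi}:=Y_\#(\mathbf 1_D\,dp)\quad\text{on }\pOm .
\]

\begin{lemma}\label{lem:flux}
For $p\notin Z$,
\begin{equation}\label{eq:D}
p\in D\iff X(p)\in\Om\iff p\notin\bar\partial u(Y(p)).
\end{equation}
Moreover $X_\#(\mathbf 1_D\,dp)=\mu$, so that $\sigma(\pOm)=|D|=\mu(\Om)$. For open $\Gamma\subset\pOm$, the restriction of $\sigma$ to $\Gamma$ is determined by $\varphi$ and the values of $\bar\partial u$ on $\Gamma$.
\end{lemma}

\begin{proof}
If $g(p)>0$, no maximizer of $p\cdot x-u(x)$ lies on $\pOm$. Then $X(p)\in\Om$ and $p\notin\bar\partial u(Y(p))$. If $g(p)=0$, then $Y(p)$ is such a maximizer. Then $X(p)=Y(p)\in\pOm$ and $p\in\bar\partial u(Y(p))$. This proves \eqref{eq:D}.

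For Borel $E\subset\Om$ we have $\partial u(E)\setminus Z=\{p\in D:X(p)\in E\}$, which gives the formula for $\mu$. For Borel $E\subset\Gamma$,
\[
\sigma(E)=|\{p:Y(p)\in E,\ p\notin\bar\partial u(Y(p))\}|,
\]
and $Y$ depends only on $\varphi$.
\end{proof}

We use the map $X$ from slopes to points rather than $\nabla u$. It is defined almost everywhere however singular $\mu$ is.

\subsection{The identity and the large-amplitude limit}

\begin{proposition}\label{prop:identity}
For all $\mu\in\mathcal M(\Om)$ and $\varphi\in C(\pOm)$,
\begin{equation}\label{eq:identity}
\int_{\pOm}\varphi\,d\sigma-\int_\Om u\,d\mu=(n+1)\int_{\R^n}g\,dp .
\end{equation}
Consequently, for $\varphi_0,\psi\in C(\pOm)$ and $t>0$,
\begin{equation}\label{eq:recon}
\Big|\int_{\pOm}\psi\,d\sigma_{\mu,\varphi_0+t\psi}-\int_\Om U_\psi\,d\mu\Big|\le\frac{(n+1)\kappa+2\|\varphi_0\|_\infty}{t}\,\mu(\Om).
\end{equation}
\end{proposition}

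\begin{proof}
For $p\notin Z$ we have $\varphi(Y)=p\cdot\nabla\varphi^*-\varphi^*$ and $u(X)=p\cdot\nabla u^*-u^*$. Thus
\begin{equation}\label{eq:pointwise}
\varphi(Y)-u(X)=g-p\cdot\nabla g .
\end{equation}
Both $g$ and $\nabla g$ vanish almost everywhere outside $D$, and $|D|<\infty$. By \eqref{eq:gap} and \eqref{eq:pointwise}, $g$ and $p\cdot\nabla g$ are bounded, hence integrable. Let $\zeta\in C_c^\infty(\R^n)$ equal $1$ near $0$. Then
\[
\int\zeta(p/R)\,(ng+p\cdot\nabla g)\,dp=-\int g\,\frac pR\cdot\nabla\zeta(p/R)\,dp\longrightarrow0\quad\text{as }R\to\infty .
\]
So $\int p\cdot\nabla g\,dp=-n\int g\,dp$. Integrating \eqref{eq:pointwise} over $D$ gives \eqref{eq:identity}.

By \eqref{eq:sandwich}, \eqref{eq:gap} and \eqref{eq:identity},
\[
-\kappa\,\mu(\Om)\le\int\varphi\,d\sigma-\int U_\varphi\,d\mu\le(n+1)\kappa\,\mu(\Om).
\]
Take $\varphi=\varphi_0+t\psi$, use $\|U_\varphi-tU_\psi\|_\infty\le\|\varphi_0\|_\infty$, and divide by $t$.
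\end{proof}

\section{Density of convex envelopes and proof of the main theorem}\label{sec:density}

\begin{proposition}\label{prop:density}
Let $\Gamma\subset\pOm$ be nonempty and open. If a finite signed Borel measure $m$ on $\Om$ satisfies
\begin{equation}\label{eq:annihilate}
\int_\Om U_\psi\,dm=0\quad\text{for all }\psi\in C_c^\infty(\Gamma),
\end{equation}
then $m=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:data} and Lemma~\ref{lem:flux}, the two flux measures for the boundary value $\varphi_0+t_k\psi$ agree on $\Gamma$, which contains $\supp\psi$. Letting $k\to\infty$ in \eqref{eq:recon} shows that $m=\mu_1-\mu_2$ satisfies \eqref{eq:annihilate}. Hence $m=0$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:density}. By uniform approximation, \eqref{eq:annihilate} holds for all $\psi\in C_c(\Gamma)$.

\subsection{Cones with exterior vertex}

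Let $y\notin\bOm$ and $x\in\bOm$. Denote by $e_y(x)$ and $z_y(x)$ the first and the last point of $\bOm$ on the ray from $y$ through $x$. Define $\lambda_y(x)\in[0,1)$ by
\begin{equation}\label{eq:lambda}
x=\lambda_y(x)\,y+(1-\lambda_y(x))\,z_y(x).
\end{equation}
Thus $\lambda_y(x)$ is the largest $\lambda\in[0,1)$ with $x\in\lambda y+(1-\lambda)\bOm$. Let $h(p)=\max_{\xi\in\bOm}p\cdot\xi$. The last inclusion means that $\lambda(h(p)-p\cdot y)\le h(p)-p\cdot x$ for all $p$. Hence
\begin{equation}\label{eq:convex-y}
\frac1{\lambda_y(x)}=\max_{|p|=1}\frac{h(p)-p\cdot y}{h(p)-p\cdot x},\qquad x\in\Om .
\end{equation}
This function is continuous in $(x,y)$ and convex in $y$.

\begin{lemma}\label{lem:cone}
There is an open ball $O$ with $\overline O\cap\bOm=\varnothing$ such that the following holds for $y\in O$. The function $\psi_y:=-\lambda_y|_{\pOm}$ belongs to $C_c(\Gamma)$. For $x\in\Om$, the minimum in \eqref{eq:envelope} defining $U_{\psi_y}(x)$ is attained by exactly one measure $\pi_x$, which is carried by $\{e_y(x),z_y(x)\}$.
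\end{lemma}

\begin{proof}
The function $\lambda_y$ is upper semicontinuous because $\bOm$ is closed. If $0<\lambda<\lambda_y(x)$, then $(x-\lambda y)/(1-\lambda)$ lies in the open segment from $x$ to $z_y(x)$, hence in $\Om$ by strict convexity. This persists for nearby $x$. So $\lambda_y$ is continuous on $\bOm$.

Suppose that $x\in\pOm$ and $\lambda_y(x)>0$. Then the ray enters $\Om$ at $x$, so every outer unit normal $p$ at $x$ satisfies $p\cdot(y-x)>0$. Fix $y_*\in\Gamma$ and let $y\to y_*$. Any limit $(x,p)$ of such pairs satisfies $p\cdot(y_*-x)\ge0$, so $x=y_*$ by strict convexity. Thus $\supp\psi_y\subset\Gamma$ for $y$ near $y_*$, and we choose $O$ accordingly.

Now let $x\in\Om$, let $p$ be an outer normal at $z=z_y(x)$, and put
\[
L(\xi)=\frac{p\cdot(\xi-z)}{p\cdot(z-y)} .
\]
Then $L(y)=-1$, and $L\le0$ on $\bOm$ with equality only at $z$. By \eqref{eq:lambda},
\[
L(\xi)=-\lambda_y(\xi)+(1-\lambda_y(\xi))L(z_y(\xi))\le-\lambda_y(\xi),\qquad\xi\in\bOm,
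\]
with equality exactly on the chord $[e_y(x),z]$. So $\int\psi_y\,d\pi\ge L(x)$ for every admissible $\pi$. Equality holds if and only if $\pi$ is carried by the two endpoints, and exactly one such $\pi$ has barycenter $x$.
\end{proof}

\subsection{Variation of the cone}

\begin{lemma}\label{lem:first}
Let $y\in O$, and let $G$ be a Borel function on $\pOm$ such that $\lambda_y\cdot(G\circ z_y)$ is $|m|$-integrable. Then
\[
\int_\Om\lambda_y(x)\,G(z_y(x))\,dm(x)=0 .
\]
\end{lemma}

\begin{proof}
Let $\phi\in C(\pOm)$ and $s>0$. For $x\in\Om$, let $\pi^s$ be a minimizer in \eqref{eq:envelope} for $\psi_y+s\phi\psi_y\in C_c(\Gamma)$. Then
\[
\int\phi\psi_y\,d\pi^s\le\frac{U_{\psi_y+s\phi\psi_y}(x)-U_{\psi_y}(x)}{s}\le\int\phi\psi_y\,d\pi_x .
\]
As $s\downarrow0$, every weak limit of $\pi^s$ is a minimizer for $\psi_y$, and so equals $\pi_x$. The function $\lambda_y$ is affine on the chord and vanishes at $z_y(x)$. The quotient therefore converges to
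\[
\int\phi\psi_y\,d\pi_x=-\lambda_y(x)\,\phi(e_y(x)).
\]
It is bounded by $\|\phi\|_\infty$, and its $m$-integral vanishes by \eqref{eq:annihilate}. Dominated convergence gives $(e_y)_\#(\lambda_ym)=0$. Since $z_y=z_y\circ e_y$, also $(z_y)_\#(\lambda_ym)=0$. This is the claim for bounded $G$, and the general case follows by truncation.
\end{proof}

\begin{lemma}\label{lem:second}
The measure $\beta_y:=(z_y)_\#((1-\lambda_y)m)$ on $\pOm$ does not depend on $y\in O$.
\end{lemma}

\begin{proof}
Let $y_0,y_1\in O$, $v=y_1-y_0$, and $y=y_0+sv$ for $0\le s\le1$. Fix $x\in\Om$, and write $\lambda=\lambda_y(x)$ and $z=z_y(x)$. By \eqref{eq:convex-y}, $1/\lambda$ is a convex Lipschitz function of $s$. So $\lambda$ and $z$ are Lipschitz in $s$. Moreover $\lambda\in(0,1)$ has at most two intervals of monotonicity, so
\begin{equation}\label{eq:variation}
\int_0^1|\dot\lambda|\,ds\le2 .
\end{equation}
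Differentiating \eqref{eq:lambda} gives $(1-\lambda)\dot z=\dot\lambda(z-y)-\lambda v$ for almost every $s$.

Fix a Borel choice $p(\zeta)$ of an outer unit normal at each $\zeta\in\pOm$. The curve $z$ stays in $\bOm$, so $p(z)\cdot\dot z=0$ wherever it is differentiable. Since $p(z)\cdot(z-y)>0$, we obtain
\[
\dot\lambda=\lambda\,\frac{p(z)\cdot v}{p(z)\cdot(z-y)} .
\]
For $\phi\in C^1(\R^n)$ it follows that
\[
\frac d{ds}\big[(1-\lambda)\phi(z)\big]=\dot\lambda\big(\nabla\phi(z)\cdot(z-y)-\phi(z)\big)-\lambda\nabla\phi(z)\cdot v=\lambda\,G_s(z).
\]
Here
\[
G_s(\zeta)=\frac{p(\zeta)\cdot v}{p(\zeta)\cdot(\zeta-y)}\big(\nabla\phi(\zeta)\cdot(\zeta-y)-\phi(\zeta)\big)-\nabla\phi(\zeta)\cdot v
\]
where the denominator is positive, and $G_s=0$ elsewhere. The function $G_s$ does not depend on $x$. By \eqref{eq:variation}, $\int_0^1|\lambda G_s(z)|\,ds$ is bounded uniformly in $x$. Fubini's theorem and Lemma~\ref{lem:first} now give
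\[
\int\phi\,d\beta_{y_1}-\int\phi\,d\beta_{y_0}=\int_0^1\!\!\int_\Om\lambda_y\,G_s(z_y)\,dm\,ds=0 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $\beta$ be the common value of the $\beta_y$, and put $\tilde m=m-\beta$ on $\bOm$. By \eqref{eq:lambda}, $x-y=(1-\lambda_y(x))(z_y(x)-y)$. Hence
\begin{equation}\label{eq:homogeneous}
\int_{\bOm}V(x-y)\,d\tilde m(x)=0,\qquad y\in O,
\end{equation}
whenever $V$ is positively homogeneous of degree one and continuous on the cone over $\bOm-y$.

Choose coordinates with $0\in O$ and $\bOm\subset\{x_n>0\}$, and let $y=(y',s)$ be small. Take $V(\xi)=(\xi')^\alpha\xi_n^{1-|\alpha|}$, and differentiate \eqref{eq:homogeneous} $k$ times in $s$ at $s=0$. This gives
\[
\int(x'-y')^\alpha\,x_n^{1-|\alpha|-k}\,d\tilde m(x)=0,\qquad|\alpha|\ge2,\quad k\ge0 .
\]
So the measure $|x'-y'|^2x_n^{-1}\tilde m$ annihilates all polynomials in $(x'-y')/x_n$ and $1/x_n$. It vanishes by the Stone--Weierstrass theorem. Thus $\tilde m$ is carried by the line $\{x'=y'\}$ for every small $y'$, and so $\tilde m=0$. Since $\beta$ is carried by $\pOm$ and $m$ by $\Om$, we conclude that $m=0$.
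\end{proof}

\section{Nonuniqueness for integrable sources}\label{sec:non}

\subsection{A model solution}

Fix affinely independent vectors $p_0,\dots,p_n$ with sum zero. Let $P$ be their convex hull, and let $\gamma(x)=\max_jp_j\cdot x$. Define the open simplices
\[
S_k=\{\gamma<r_k\},\quad r_k=1+2^{-k}\quad(k\ge0),\qquad S_\infty=\{\gamma<1\}.
\]
We choose the $p_j$ once, so large that $\overline{S_0}$ lies in the unit ball $B_1$.

Let $b_j(p)$ be the barycentric coordinates of $p\in P$. Put $H=(\sum_j1/b_j)^{-1}$ in the interior of $P$ and $H=0$ on $\partial P$. Then $H$ is continuous and $0\le H\le\min_jb_j$. In a direction in which $b$ changes at the rate $\xi\ne0$, the second derivative of $H$ is
\[
-2H^3\Big[\sum_jb_j^{-1}\sum_j\xi_j^2b_j^{-3}-\Big(\sum_j\xi_jb_j^{-2}\Big)^2\Big].
\]
This is negative by the Cauchy--Schwarz inequality, because $\sum\xi_j=0$ prevents $\xi$ from being parallel to $b$. So $-\nabla H$ is a diffeomorphism from the interior of $P$ onto an open set $G$. Define the convex function
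\[
c(x)=\max_{p\in P}\,(p\cdot x+H(p)).
\]
On $G$ we have $\nabla c=(-\nabla H)^{-1}$, so $c$ is smooth there with $D^2c>0$. Outside $G$ we have $\partial c\subset\partial P$. Therefore $\mu_c=\mathbf 1_G\det D^2c\,dx$.

Clearly $\gamma\le c\le\gamma+1$. Moreover
\[
p\cdot x=\gamma(x)-\sum_jb_j\,(\gamma(x)-p_j\cdot x)\le\gamma(x)-(n+1)\gamma(x)\min_jb_j .
\]
Hence $c=\gamma$ on $\{\gamma\ge1/(n+1)\}$. In particular $G\subset S_\infty$.

Our model is the convex function
\[
w=c+\sum_{k\ge1}2^{-k}(\gamma-r_k)_+,\qquad0\le w\le2\gamma+1 .
\]
On $\{\gamma\ge1/2\}$ it equals $\Theta(\gamma)$, where $\Theta(r)=r+\sum_{k\ge1}2^{-k}(r-r_k)_+$. The function $\Theta$ is differentiable except at $r_1,r_2,\dots$, and $\Theta'$ takes countably many values.

Let $\gamma(x)\ge1$. If $\gamma(x)$ is not one of $r_1,r_2,\dots$, then $\partial w(x)\subset\Theta'(\gamma(x))\,\partial P$. If $x\in\partial S_k$ is not a vertex, it is a relative interior point of a face of positive dimension on which $w$ is constant. Then $\partial w(x)$ is orthogonal to that face. All these subgradients together form a null set. Consequently $\mu_w$ is the sum of $\mu_c$ and of atoms at the vertices of $S_1,S_2,\dots$. Its total mass is at most $|2P|$.

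\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
For every $k\ge1$ there is $\eps_k\in(0,2^{-k})$ with the following property. If $u$ is convex in $S_{k-1}$, with $\mu_u=\mu_w$ and $|u-w|\le\eps_k$ there, then $u-w$ is affine on $S_k$.
\end{lemma}

\begin{proof}
Subtract from $u$ the affine function that interpolates $u-w$ at the vertices of $S_k$. Then $u=w$ at these vertices, and $|u-w|\le C\eps_k$ in $S_{k-1}$.

Let $F=\{x:p_j\cdot x=\gamma(x)=r_k\}$ be a facet of $S_k$. Choose $s$ strictly between the one-sided derivatives of $\Theta$ at $r_k$, and put
\[
L(x)=\Theta(r_k)+s\,(p_j\cdot x-r_k),\qquad N=\{r_{k+1}<\gamma<(r_k+r_{k-1})/2\}.
\]
Then $w\ge L$ on $\overline N$, with equality on $F$ and strict inequality on $\partial N$. If $\eps_k$ is small, then $u\ge L$ on $\partial N$. Also $u\ge L$ at the vertices of $S_k$. On the open set obtained by removing these vertices from $N$, we have $\mu_u=0$. So $u\ge L$ in $N$ by (P1), and in particular $u\ge w$ on $F$. Convexity gives $u\le w$ on $F$.

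Thus $u=w$ on $\partial S_k$. By (P1), $u=w$ in $S_k$.
\end{proof}

Let $\rho=(\rho_k)_{k\ge1}$ be a positive sequence. A \emph{$\rho$-spreading} of $\mu_w$ is obtained by replacing, for every $k\ge1$, each atom at a vertex $a$ of $S_k$ by an absolutely continuous measure of the same mass carried by $B_{\rho_k}(a)\cap(S_{k-1}\setminus\overline{S_k})$. Every spreading has a density in $L^1$.

\begin{lemma}\label{lem:spread}
There is a sequence $\rho$ with the following property. If $u$ is convex in $S_0$, $\mu_u$ is a $\rho$-spreading of $\mu_w$, and $|u-w|\le\eps_1$ in $S_0$, then $u-w$ is affine on $S_\infty$.
\end{lemma}

\begin{proof}
We first claim that for each $k\ge1$ there is $\rho_k'>0$ such that the following holds. Let $u$ be convex in $S_{k-1}$ with $|u-w|\le\eps_k$. Suppose that $\mu_u$ is the restriction to $S_{k-1}$ of a $\rho$-spreading with $\rho_j\le\rho_k'$ for all $j\ge k$. Then $|u-w-A|\le\eps_{k+1}$ on $S_k$ for some affine function $A$.

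If not, take counterexamples with $\rho_k'\to0$. They are uniformly bounded and convex, so a subsequence converges locally uniformly in $S_{k-1}$ to some $u$. By (P2), $\mu_u=\mu_w$ in $S_{k-1}$. By Lemma~\ref{lem:rigid}, $u-w$ is affine on $S_k$. Since the convergence is uniform on $S_k$, this is a contradiction.

Now put $\rho_k=\min_{j\le k}\rho_j'$. Apply the claim for $k=1,2,\dots$, each time subtracting $A$ from $u$. We find that $u-w$ is within $\eps_{k+1}$ of an affine function on $S_k\supset S_\infty$, for every $k$. Since $\eps_k\to0$, it is affine on $S_\infty$.
\end{proof}

Put $\eps_*=\eps_1/2$. This constant depends only on $n$.

\begin{proposition}\label{prop:pair}
Suppose that $B_1\subset\Om$. Let $A$ be an affine function with $w+A\le0$ on $\bOm$. Then there are distinct nonnegative $f_1,f_2\in L^1(\Om)$, compactly supported in $B_1$, such that the functions $W_j:=u_{f_j,0}$ have the following properties.
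\begin{enumerate}[(i)]
\item $W_j\ge\min_{\overline{S_0}}A-1$ in $\Om$.
\item If $\varphi\in C(\pOm)$ and $|u_{f_1,\varphi}-W_1|\le\eps_*$ in $S_0$, then $u_{f_2,\varphi}=u_{f_1,\varphi}$ outside $S_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_0$ be the supremum of all affine functions that are at most $w+A$ on $\overline{S_0}$ and at most $0$ on $\pOm$. Then $w+A\le W_0\le0$, and $W_0=w+A$ on $\overline{S_0}$. Testing with a constant gives $W_0\ge\min_{\overline{S_0}}A$. Testing with multiples of supporting functions of $\Om$ gives $W_0\ge-C\dist(\cdot,\pOm)$. So $W_0\in C(\bOm)$ and $W_0=0$ on $\pOm$.

An affine function supporting $W_0$ at a point of $\Om\setminus\overline{S_0}$ must also touch $W_0$ on $\overline{S_0}\cup\pOm$, since otherwise it could be raised. It therefore touches $W_0$ along a segment. By (P4), $\mu_{W_0}$ vanishes outside $\overline{S_0}$. Since $W_0$ is affine on each face of $S_0$, the only mass on $\partial S_0$ sits at the vertices. Thus $\mu_{W_0}$ is the sum of $\mu_w$ and of atoms at the vertices of $S_0$.

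Let $\eta>0$ be small. Replace $\mu_w$ by a spreading with radii $\min(\rho_k,\eta)$. Replace each atom at a vertex $a$ of $S_0$ by an absolutely continuous measure of the same mass carried by $B_\eta(a)\setminus\overline{S_0}$. Call the resulting density $f_1$. By (P3), we can fix $\eta$ so small that $|W_1-W_0|\le\eps_*<1/2$.

Choose a nonzero $\chi\in C_c^\infty(G)$ with $|\chi|\le1/2$ and $D^2(c+\chi)>0$ in $G$. Let $f_2=\det D^2(c+\chi)$ in $G$, and $f_2=f_1$ elsewhere.

Under the hypothesis of (ii), $|u_{f_1,\varphi}-A-w|\le\eps_1$ in $S_0$. By Lemma~\ref{lem:spread}, $u_{f_1,\varphi}-c$ is affine on $S_\infty\supset G$. So $u_{f_1,\varphi}+\chi$ is convex and has Monge--Amp\`ere measure $f_2\,dx$. This means that
\[
u_{f_2,\varphi}=u_{f_1,\varphi}+\chi,
\]
which proves (ii). For $\varphi=0$ we get $W_2=W_1+\chi$. This gives (i), and shows that $f_1\ne f_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}

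Both assertions are invariant under affine changes of coordinates. Note also that two solutions which agree near $\pOm$ have the same boundary subdifferentials.

\begin{proof}[Proof of (a)]
Assume that $B_1\subset\Om$, and apply Proposition~\ref{prop:pair} with $A=-\max_{\bOm}w$. If $\|\varphi\|_\infty\le\eps_*$, then $|u_{f_1,\varphi}-W_1|\le\eps_*$ by (P1), so the two solutions agree outside $S_0$. The sources $(R/\eps_*)^nf_j$ then have the required property.
\end{proof}

\begin{proof}[Proof of (b)]
Choose $y_*\in\pOm\setminus(\overline{\Gamma_D}\cup\overline{\Gamma_N})$. By strict convexity there is an affine function $\ell\ge0$ on $\bOm$ with $\ell(y_*)=0$ and $\ell\ge2$ on $\overline{\Gamma_D}\cup\overline{\Gamma_N}$. By compactness and strict convexity there is also $c_0\in(0,1)$ such that
\begin{equation}\label{eq:c0}
L\le c_0\min_{\bOm}L\quad\text{on }\bOm\cap\{\ell\le1\}
\end{equation}
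for every affine function $L$ that is nonpositive on $\bOm$ and vanishes at a point of $\overline{\Gamma_N}$.

Let $0<d<1$, and let $\Om_d=\Om\cap\{\ell<d\}$. By John's theorem, we may choose affine coordinates with $B_1\subset\Om_d\subset B_n$. A point $x\in\bOm$ with $\ell(x)>d$ has the form $y_*+(\ell(x)/d)(x'-y_*)$ with $x'\in\overline{\Om_d}$. So $|x|\le n+2n\ell(x)/d$ on $\bOm$. Hence $w\le K(1+\ell/d)$ on $\bOm$, where $K$ depends only on $n$.

Apply Proposition~\ref{prop:pair} with $A=-K(1+\ell/d)$. Then $\supp f_j\subset\Om_d$ and $W_j\ge-\delta$, where $\delta:=2K+1$ is independent of $d$. Put $t_0=2\delta/c_0$, and fix $d$ with $d\le c_0/2$ and $t_0d\le\eps_*$.

Let $\varphi\in C_c(\Gamma_D)$, $t=-\min\varphi\ge0$, and $u_j=u_{f_j,\varphi}$. Since $\varphi\ge-t\ell$ on $\pOm$, comparison gives
\begin{equation}\label{eq:lower}
u_j\ge W_j-t\ell\quad\text{in }\Om .
\end{equation}

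\emph{Case 1: $t\le t_0$.} By (P5) and convexity, $u_1\le0$ on $\bOm\cap\{\ell\le1\}$. So $u_1\le W_1+\delta\ell$ on the boundary of $\Om\cap\{\ell<1\}$, and hence inside it by (P1). Together with \eqref{eq:lower} and $\delta\le t_0$, this gives $|u_1-W_1|\le t_0d\le\eps_*$ in $\Om_d$. By Proposition~\ref{prop:pair}, $u_1=u_2$ near $\pOm$.

\emph{Case 2: $t>t_0$.} Let $z\in\Gamma_N$. We claim that every affine $L$ with $L\le\varphi$ on $\pOm$ and $L(z)=0$ satisfies $L\le u_j$. It follows that $\bar\partial u_j(z)$ is the set of slopes of these functions, which does not depend on $j$.

Since $\varphi=0$ on $\Gamma_N$, (P5) shows that $L\le0$ on a small cap of $\bOm$ around $z$. So $z$ is a local maximum of $L$ on the convex set $\bOm$, and $L\le0$ on $\bOm$. Also $\min_{\bOm}L\le-t$. By \eqref{eq:c0} and \eqref{eq:lower},
\[
L\le-c_0t\le-\delta-td\le u_j\quad\text{in }\Om_d\supset\supp f_j .
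\]
Now (P1), applied in $\Om\setminus\supp f_j$, proves the claim.
\end{proof}

\section{Uniqueness from bounded boundary values}\label{sec:bounded}

\subsection{H\"older sources}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(a)]
We use the theorem of Trudinger and Wang \cite{TW}. On a uniformly convex $C^3$ domain, the solution with a positive source in $C^{0,\alpha}(\bOm)$ and a $C^3$ boundary value belongs to $C^{2,\alpha}(\bOm)$. Thus $u_{j,t}:=u_{f_j,\varphi_0+t\psi}$ lies in $C^{2,\alpha}(\bOm)$ and has a positive definite Hessian on $\bOm$, for every $t\in\R$.

The map
\[
C^{2,\alpha}(\bOm)\to C^{0,\alpha}(\bOm)\times C^{2,\alpha}(\pOm),\qquad u\mapsto(\det D^2u,\,u|_{\pOm}),
\]
is a continuous polynomial. By Schauder theory \cite[Theorem~6.14]{GT}, its derivative at $u_{j,t}$ is an isomorphism. So it has a real-analytic local inverse \cite[Section~15]{Dei}. Applied to $(f_j,\varphi_0+s\psi)$ with $s$ near $t$, this inverse yields convex solutions, which equal $u_{j,s}$ by uniqueness. Hence $t\mapsto u_{j,t}$ is real analytic on $\R$.

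For $x\in\Gamma$, the analytic function $t\mapsto\partial_\nu(u_{1,t}-u_{2,t})(x)$ vanishes at the points $t_k\to0$. It therefore vanishes identically, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Measurable sources in the plane}

Planar solutions with $M^{-1}\le f\le M$ are strictly convex and $C^1$ \cite[Theorems~2.17 and~2.19]{Fig}. They belong to $W^{2,1}_{\rm loc}$ \cite{DPF}, and they are smooth on open sets where $f$ is smooth \cite[Chapter~3]{Fig}.

We also need \cite[Theorem~1]{ALP}. Let $A_1,A_2$ be bounded, measurable, symmetric, uniformly positive conductivities on a bounded simply connected planar domain $\cG$. If their Dirichlet-to-Neumann maps agree, then there is a quasiconformal map $\Xi\colon\cG\to\cG$, equal to the identity on $\partial\cG$, such that
\begin{equation}\label{eq:ALP}
A_2\circ\Xi=\frac{D\Xi\,A_1\,D\Xi^T}{\det D\Xi}\quad\text{almost everywhere}.
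\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(b)]
Take Borel representatives of the $f_j$ with values in $[M^{-1},M]$, and extend them by $1$ outside $\Om$.

\emph{Step 1: a larger domain.} Assume that $0\in\Om$. Let $\hat u$ be the solution in $(1+\eta)\Om$ with source $f_1$ and boundary value $\varphi_0(\cdot/(1+\eta))$. By rescaling and (P3), $\|\hat u-\varphi_0\|_{L^\infty(\pOm)}<\eps$ for small $\eta>0$. Fix such an $\eta$, and a smooth strictly convex domain $\Om'$ with $\Om\Subset\Om'\Subset(1+\eta)\Om$. Near $\pOm'$ the function $\hat u$ is smooth with positive definite Hessian.

For $\psi\in C^\infty(\pOm')$ and $t\ge0$, let $u_{j,t}$ be the solution in $\Om'$ with source $f_j$ and boundary value $\hat u+t\psi$. We claim that, for small $t$,
\begin{equation}\label{eq:outside}
u_{1,t}=u_{2,t}\quad\text{in }\overline{\Om'}\setminus\Om .
\end{equation}
Since $|u_{1,t}-\hat u|\le t\|\psi\|_\infty$, the hypothesis applies to $\varphi=u_{1,t}|_{\pOm}$. Let $\tilde u$ equal $u_{f_2,\varphi}$ in $\Om$ and $u_{1,t}$ outside. Because $\cN_{f_1}\varphi=\cN_{f_2}\varphi$, the functions $\tilde u$ and $u_{1,t}$ have the same supporting affine functions at each point of $\pOm$. Hence $\tilde u$ is convex on every line, and $\mu_{\tilde u}(\pOm)=0$. So $\mu_{\tilde u}=f_2\,dx$ and $\tilde u=u_{2,t}$. This proves \eqref{eq:outside}.

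\emph{Step 2: partial Legendre transform.} For $u=u_{j,t}$ define
\[
\Psi(x)=(x_1,\partial_2u(x)),\qquad u^\sharp(y)=\max\{y_2x_2-u(y_1,x_2):(y_1,x_2)\in\overline{\Om'}\}.
\]
By strict convexity, $\Psi=\Psi_{j,t}$ is a homeomorphism of $\Om'$ onto an open set. On that set $u^\sharp$ is $C^1$, with $\nabla u^\sharp(\Psi(x))=(-\partial_1u(x),x_2)$. Put $F_j(x_1,s)=\int_0^sf_j(x_1,r)\,dr$. Then
\begin{equation}\label{eq:partial}
\partial_1(\partial_1u^\sharp)+\partial_2\big[F_j(y_1,\partial_2u^\sharp)\big]=0
\end{equation}
in distributions on $\Psi(\Om')$. For a smooth source this follows from $\partial_{22}u^\sharp=1/\partial_{22}u$ and $\partial_{11}u^\sharp=-f_j/\partial_{22}u$. In general we mollify $f_j$. The solutions converge in $C^1_{\rm loc}$ by (P3), and so do their transforms on $\Psi(\Om')$. Along a subsequence, the primitives converge locally uniformly in $s$ for almost every $x_1$. So \eqref{eq:partial} passes to the limit.

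By \eqref{eq:outside}, the maps $\Psi_j:=\Psi_{j,0}$ agree near $\pOm'$, where they are smooth diffeomorphisms. They thus have a common image $\cG$, which is a bounded, smooth, simply connected domain. Define on $\cG$
\[
a_j=f_j\circ\Psi_j^{-1},\qquad A_j=\diag(1,a_j).
\]
Near $\partial\cG$, both $A_j$ equal the identity matrix.

\emph{Step 3: linearization.} Let $v_{j,t}=(u_{j,0}^\sharp-u_{j,t}^\sharp)/t$, so that $|v_{j,t}|\le\|\psi\|_\infty$. Each compact subset of $\cG$ lies in $\Psi_{j,t}(\Om')$ for small $t$, and $\Psi_{j,t}^{-1}\to\Psi_j^{-1}$ uniformly on it. By \eqref{eq:partial},
\[
\Div\big(\diag(1,a_{j,t})\nabla v_{j,t}\big)=0 .
\]
Here $a_{j,t}(y)\in[M^{-1},M]$ is the average of $f_j(y_1,\cdot)$ between $\partial_2u_{j,0}^\sharp(y)$ and $\partial_2u_{j,t}^\sharp(y)$. We take $a_{j,t}(y)=a_j(y)$ if these two values coincide.

Since $u_{j,0}\in W^{2,1}_{\rm loc}$, the map $\Psi_j$ is locally absolutely continuous on almost every vertical line. It preserves $x_1$, so it maps null sets to null sets. The one-dimensional Lebesgue differentiation theorem therefore gives $a_{j,t}\to a_j$ almost everywhere. We now use the Caccioppoli and interior H\"older estimates. Along a sequence $t\downarrow0$, the functions $v_{j,t}$ converge locally uniformly and weakly in $H^1_{\rm loc}$ to solutions $v_j$ of
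\[
\Div(A_j\nabla v_j)=0\quad\text{in }\cG .
\]

If $L$ is affine and $\psi\le L$ on $\pOm'$, then $u_{j,t}\le u_{j,0}+tL$, and so $v_{j,t}\le L\circ\Psi_j^{-1}$. Likewise $\psi\ge L$ gives $v_{j,t}\ge L\circ\Psi_{j,t}^{-1}$. Hence, with envelopes taken in $\Om'$,
\begin{equation}\label{eq:linear-boundary}
U_\psi\le v_j\circ\Psi_j\le-U_{-\psi}.
\end{equation}
So $v_j$ attains the smooth boundary value $\psi\circ\Psi_j^{-1}$ continuously. Being harmonic near $\partial\cG$, it is smooth up to $\partial\cG$ and belongs to $H^1(\cG)$. By \eqref{eq:outside}, $v_1=v_2$ near $\partial\cG$. As $\psi$ is arbitrary, $A_1$ and $A_2$ have the same Dirichlet-to-Neumann map.

\emph{Step 4: removal of the gauge.} Let $\Xi$ be as in \eqref{eq:ALP}. Composition with $\Xi$ takes $A_2$-solutions to $A_1$-solutions with the same boundary values. Taking $\psi$ affine in \eqref{eq:linear-boundary} shows that both components of $\Psi_j^{-1}$ are $A_j$-solutions in $H^1(\cG)$. Hence $\Psi_2^{-1}\circ\Xi=\Psi_1^{-1}$.

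Taking determinants in \eqref{eq:ALP} gives $a_2\circ\Xi=a_1$. Thus $f_2\circ\Psi_1^{-1}=f_1\circ\Psi_1^{-1}$ almost everywhere in $\cG$. The map $\Psi_1^{-1}$ is in $H^1$ and preserves the first coordinate, so it maps null sets to null sets. Therefore $f_1=f_2$ almost everywhere.
\end{proof}

\subsection{Bounded sources in higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(c)]
After rescaling, $\diam\Om=1$, $t=1$, and $f_j\le12^{-n}\le4^{1-n}\eta$, where $\eta=1/100$. Take $a=0$ and $\omega=e_n$, and write $r=|x'|$. Let $u=u_{f_j,\varphi}$, and put
\[
v=r^{5/4}-\eta\,r^{3/2}(1-x_n^2).
\]
For $0<r\le1$ and $|x_n|\le1$ we have
\[
D^2_{x'}v\ge\tfrac14r^{-3/4}I,\qquad\partial_{nn}v=2\eta r^{3/2},\qquad|\nabla_{x'}\partial_nv|\le3\eta r^{1/2}.
\]
The Schur complement of $D^2_{x'}v$ is at least $2\eta r^{3/2}-36\eta^2r^{7/4}\ge\eta r^{3/2}$. So $v$ is convex on segments that avoid the axis, and by continuity on $\bOm$. Since $n\ge3$,
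\[
\det D^2v\ge4^{1-n}\eta\,r^{\frac32-\frac34(n-1)}\ge f_j .
\]
Comparison gives $u\ge v$, and convexity along vertical chords gives $u\le r^{5/4}$. Thus
\begin{equation}\label{eq:pinned}
0\le r^{5/4}-u\le\eta\,r^{3/2}.
\end{equation}

Let $u$ be differentiable at $x$, and put $p=\nabla u(x)$. Since $0\in\Om$, there is a point of $\bOm$ on the axis within distance $Cr$ of $x$. As $u$ vanishes there, the subgradient inequality and \eqref{eq:pinned} give
\begin{equation}\label{eq:grad-lower}
|p|\ge r^{1/4}/C .
\end{equation}
Now let $r\to0$, with $x_ne_n$ in a compact subset of $\Om$. Vertical increments of fixed length in the subgradient inequality give $|p_n|\le Cr^{3/2}$. Horizontal increments of length $r^{9/8}$ give $|p'-\nabla_{x'}r^{5/4}|\le Cr^{3/8}$. Hence
\begin{equation}\label{eq:grad-asymp}
|p|=(\tfrac54+o(1))\,r^{1/4}.
\end{equation}

Let $E_\rho=\{x\in\Om:|\nabla u(x)|<\frac54\rho^{1/4}\}$. By \eqref{eq:grad-lower}, $E_\rho\subset\{r\le C\rho\}$. The part of this tube near the two ends of the axis has arbitrarily small relative volume. So \eqref{eq:grad-asymp} shows that $E_\rho$ differs from $\Om\cap\{r<\rho\}$ by a set of measure $o(\rho^{n-1})$.

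We have $\nabla u(X(p))=p$ for almost every $p\in D$. Lemma~\ref{lem:flux} therefore gives
\[
\big|\{p\in D:|p|<\tfrac54\rho^{1/4}\}\big|=\int_{E_\rho}f_j\,dx=\int_{\Om\cap\{r<\rho\}}f_j\,dx+o(\rho^{n-1}).
\]
By \eqref{eq:D}, the left side does not depend on $j$. So the averages of the X-ray transform of $f_1-f_2$ in direction $\omega$, over small discs about $P_\omega a$, tend to zero. This holds for every $a\in\Om$, so that transform vanishes almost everywhere. Since $\omega$ is arbitrary, the Fourier-slice identity gives $f_1=f_2$.
\end{proof}

\section{Extension to gradient-weighted Monge--Amp\`ere equations}\label{sec:weights}

A $\vartheta$-solution $u$ with source $\mu$ satisfies $\mu_u\le\mu/c_\vartheta$. So \eqref{eq:sandwich} and \eqref{eq:gap} hold with a larger $\kappa$, still independent of $\varphi$. The proof of Lemma~\ref{lem:flux} gives $X_\#(\mathbf 1_D\vartheta\,dp)=\mu$. It also shows that the data on $\Gamma$ determine the restriction to $\Gamma$ of $\sigma:=Y_\#(\mathbf 1_D\vartheta\,dp)$. The identity \eqref{eq:identity} is no longer available, and we use an energy instead.

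\begin{proof}[Proof of Theorem~\ref{thm:weights}(a)]
Fix $\mu$ and $\psi$. Let $u_t$ be any $\vartheta$-solution with boundary value $\varphi_t=t\psi$, and index the associated objects by $t$. Put
\[
\mathcal E(t)=\int_\Om u_t\,d\mu+\int_{\R^n}g_t\,\vartheta\,dp=\int_{D_t}(p\cdot X_t-\varphi_t^*)\,\vartheta\,dp .
\]
For $s>0$ we have $p\cdot X_t\le u_s(X_t)+u_s^*(p)$. Since $g_s\ge0$, it follows that
\[
\int_{D_t}(p\cdot X_t-\varphi_s^*)\,\vartheta\,dp\le\int_\Om u_s\,d\mu+\int_{D_t}g_s\,\vartheta\,dp\le\mathcal E(s).
\]
Therefore
\begin{equation}\label{eq:energy}
\mathcal E(s)-\mathcal E(t)\ge\int_{D_t}(\varphi_t^*-\varphi_s^*)\,\vartheta\,dp .
\end{equation}
Since $|\varphi_t^*-\varphi_s^*|\le|s-t|\,\|\psi\|_\infty$, and $s$ and $t$ can be exchanged, $\mathcal E$ is Lipschitz.

For $p\in D_t$ the maximizer $Y_t(p)$ is unique, so $\partial_s\varphi_s^*(p)|_{s=t}=-\psi(Y_t(p))$. Divide \eqref{eq:energy} by $s-t$, and let $s\to t$ from both sides. This gives
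\[
\mathcal E'(t)=\int\psi\,d\sigma_t\quad\text{for almost every }t>0 .
\]
Hence the energies for $\mu_1$ and $\mu_2$ differ by a constant. On the other hand, $\mathcal E(t)=t\int U_\psi\,d\mu+O(1)$ by \eqref{eq:sandwich} and \eqref{eq:gap}. So $\int U_\psi\,d(\mu_1-\mu_2)=0$, and Proposition~\ref{prop:density} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}(b)]
Let $\Phi(x)=\frac12|P_\omega x|^2$, and let $u_t$ be a $\vartheta$-solution with source $\mu$ and boundary value $t\Phi$. Since $U_\Phi=\Phi$, we have $|u_t-t\Phi|\le\kappa$. For $p\in\partial u_t(x)$ and $0<r<\dist(x,\pOm)$, the subgradient inequality gives
\[
|p/t-P_\omega x|\le\frac r2+\frac{\kappa}{tr}.
\]
Thus $p/t-P_\omega X_t(p)\to0$ as $t\to\infty$, uniformly while $X_t(p)$ stays in a compact subset of $\Om$. Since $\mu$ is finite, it follows that
\[
\int_{D_t}\phi(p/t)\,\vartheta\,dp\longrightarrow\int_\Om\phi(P_\omega x)\,d\mu(x),\qquad\phi\in C_c(\R^n).
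\]
By \eqref{eq:D}, the data determine the left side. Hence $(P_\omega)_\#\mu_1=(P_\omega)_\#\mu_2$ for every $\omega$. The Fourier transforms of $\mu_1$ and $\mu_2$ then agree on every hyperplane $\omega^\perp$, so $\mu_1=\mu_2$.
\end{proof}

\section{Scope and limitations}\label{sec:scope}

\subsection{The role of positivity}

Theorem~\ref{thm:bounded}(a) fails for smooth sources that are merely nonnegative. Let $\ell$ be an affine function that takes values above $1$ and below $-1$ in $\Om$. Put $\Gamma=\pOm\cap\{\ell>1\}$ and $\varphi=\ell^2+\psi$, where $\psi\in C_c(\Gamma)$ and $|\psi|\le1/4$. Let $f\ge0$ be smooth, compactly supported in $\Om\cap\{\ell<-1\}$, and so small that $\kappa\le1/2$. By \eqref{eq:sandwich}, $u_{f,\varphi}\ge\ell^2-3/4>0$ on $\supp f$.

Let $L$ be affine, with $L\le\varphi$ on $\pOm$ and equality at some $x\in\Gamma$. Then $L(x)>0$, while $L\le0$ on $\bOm\cap\{\ell=0\}$ by (P5). So $L<0$ on $\supp f$, and $L\le u_{f,\varphi}$ by (P1). Hence $\cN_f\varphi=\cN_0\varphi$ on $\Gamma$ for all these $f$ and $\varphi$.

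\subsection{Remaining cases}

Two questions are not settled here. First, for $n\ge3$ we do not know whether data near a fixed background determine a measurable source bounded above and away from zero. Theorem~\ref{thm:bounded}(c) needs an amplitude comparable to $M^{1/n}$, and the sources in Theorem~\ref{thm:non} vanish on open sets. Second, Theorems~\ref{thm:main} and \ref{thm:non}(b) decide the partial-data problem for all pairs of nonempty open sets $\Gamma_D,\Gamma_N$, except those that are disjoint and have dense union.

\end{document}
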